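\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Av}{\mathbb{E}_\theta}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof for dilatation and shear]{Boltzmann equations under linear deformation:\\ a short proof of well-posedness and stability}
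\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Liu, Peng and Zou on the cutoff Boltzmann equation with dilatation or simple shear, in their full parameter ranges and in the same norms. The small-data statements follow from one quadratic differential equation in a fixed Sobolev space. All bounds for the gain operator come from one estimate at a fixed deflection angle. For large homogeneous data under shear, we differentiate the Fisher information along solutions of the equation itself, and only the initial datum is approximated. The required dissipation inequality, due to Imbert, Silvestre and Villani, is proved rather than quoted: up to and including $\gamma=-2$, it reduces to an orthogonality relation and Parseval's identity on a circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
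Consider a rarefied gas whose velocities are deformed by a matrix $L(t)$. Its density $f(t,x,v)$ is governed by
\begin{equation}\label{eq:model}
 \partial_tf+v\cdot\nabla_xf-L(t)v\cdot\nabla_vf=Q(f,f),
 \qquad x,v\in\R^3 .
\end{equation}
The collision operator $Q=Q^+-Q^-$ is
\[
 Q(f,g)(v)=\int_{\R^3}\int_{\Sp}|v-v_*|^\gamma B_0(e\cdot\omega)
 \{f(v')g(v_*')-f(v)g(v_*)\}\,d\omega\,dv_*,
\]
with $e=(v-v_*)/|v-v_*|$, $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v+v_*-v'$. Grad's cutoff condition
\begin{equation}\label{eq:cutoff}
 0\leq B_0(c)\leq C|c|
\end{equation}
is in force everywhere below.

Liu, Peng and Zou \cite{LPZ} recently established the global theory of \eqref{eq:model} for dilatation and for simple shear. The purpose of this paper is to prove their results by a simpler argument. Apart from elementary analysis, it uses only the classical Sobolev, interpolation and Lorentz-space inequalities listed in Appendix~\ref{sec:appendix}.

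\subsection{The scaled equation}
In the dilatational case, $L(t)=(1+t)^{-1}P+R(t)$, where $R$ is continuous, $\norm{R(t)}\leq C_R(1+t)^{-2}$, and
\[
 P=I\qquad\text{or}\qquad
 P=P_K=\begin{pmatrix}1&0&K\\0&1&0\\0&0&0\end{pmatrix}.
\]
The constants $K\in\R$ and $C_R$ are arbitrary. Following \cite{LPZ}, let $a=\frac13\tr P$, $\tau=\log(1+t)$, $\xi=(1+t)^av$, and
\[
 r(\tau)=e^\tau R(e^\tau-1),\qquad M(\tau)=\exp\Big(-\int_0^\tau\tr r(s)\,ds\Big).
\]
The substitution $f=M(\tau)F(\tau,x,\xi)$ turns \eqref{eq:model} into
\begin{equation}\label{eq:scaled}
 \partial_\tau F+e^{(1-a)\tau}\xi\cdot\nabla_xF-\nabla_\xi\cdot(A(\tau)\xi F)=k(\tau)Q(F,F),
\end{equation}
with
\begin{equation}\label{eq:coefficients}
 A=P-aI+r,\qquad k=Me^{-[a(3+\gamma)-1]\tau},\qquad \norm{r(\tau)}\leq C_Re^{-\tau}.
\end{equation}
The equation with simple shear,
\begin{equation}\label{eq:shear}
 \partial_tf+v\cdot\nabla_xf-v_2\partial_{v_1}f=Q(f,f),
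\end{equation}
also has the form \eqref{eq:scaled}: take $(\tau,\xi)=(t,v)$, $a=k=1$ and $A\xi=(\xi_2,0,0)$. A solution is called homogeneous if it does not depend on $x$.

\subsection{Main results}
Fix exponents and derivative levels as follows:
\begin{equation}\label{eq:exponents}
 \begin{cases}
 1<p_-<\dfrac{3}{3+\gamma}<p_+<3,\quad (m_-,m_+)=(11,8),&\text{if }-2<\gamma<0,\\[6pt]
 p_-=p_+=1,\quad (m_-,m_+)=(6,6),&\text{if }\gamma=0 .
 \end{cases}
\end{equation}
Section~\ref{sec:spaces} defines mild solutions, the fields $Y$, the energies $E_\tau$ and $\cH_\tau$, and their suprema in time $E_\infty$ and $\cH_\infty$. At time zero the energies are equivalent to the norms of
\[
 \cX_E=(W^{m_-,p_-}\cap W^{m_+,p_+})(\R^6),\qquad
 \cX_H=(W^{m_-,p_-}\cap W^{m_-,p_+})(\R^3),
\]
respectively.

\begin{theorem}[Dilatation]\label{thm:dilatation}
Suppose that $P=I$ and $-2<\gamma\leq0$, or that $P=P_K$ and $-3/2<\gamma\leq0$. There exist $\varepsilon_0,C>0$, determined by the kernel, the exponents and the deformation, for which the following holds. Let
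\[
 G_0\geq0,\qquad G_0+H_0\geq0,\qquad \cH_0(G_0)+E_0(H_0)\leq\varepsilon_0 .
\]
Then \eqref{eq:scaled} has a global homogeneous mild solution $G$ starting from $G_0$ and a global mild solution $F=G+H$ starting from $G_0+H_0$. Both are nonnegative, they are unique subject to $\cH_\infty(G)+E_\infty(H)<\infty$, and
\begin{equation}\label{eq:bounds}
 \cH_\infty(G)\leq C\cH_0(G_0),\qquad E_\infty(H)\leq CE_0(H_0).
\end{equation}
For each choice of sign and all $\tau\geq0$,
\begin{equation}\label{eq:decay}
 \sum_{|\alpha|+|\beta|\leq m_\pm-3}
 \norm{\partial_x^\alpha Y^\beta H(\tau)}_{L^\infty_xL^{p_\pm}_\xi}
 \leq C\,d(\tau)^{-1/p_\pm}E_0(H_0),
\end{equation}
where $d(\tau)=(1+\tau)^3$ for $P=I$ and $d(\tau)=e^\tau(1+\tau)^2$ for $P=P_K$. The map $(G_0,H_0)\mapsto(G,H)$ is Lipschitz in the norms of \eqref{eq:bounds}. When $G_0\in L^1$, the mass of $G(\tau)$ is constant.
\end{theorem}

For the second theorem, let $Z=(L^1\cap L^{3,1})(\R^3)$, where $L^{3,1}$ is the Lorentz space, and let $Z^m$ consist of the functions whose derivatives of order at most $m$ lie in $Z$. The Fisher information of $g\geq0$ is $\cI(g)=4\norm{\nabla\sqrt g}_{L^2}^2$.

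\begin{theorem}[Simple shear]\label{thm:shear}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Let $-2\leq\gamma\leq0$, and let $0\leq g_0\in L^1(\R^3)$ have finite Fisher information. Then \eqref{eq:shear} has exactly one homogeneous mild solution $g\in C([0,\infty);Z)$ starting from $g_0$. For $t\geq0$,
\begin{equation}\label{eq:fisher-bound}
 g(t)\geq0,\qquad \int g(t)\,dv=\int g_0\,dv,\qquad \cI(g(t))\leq e^t\cI(g_0).
\end{equation}
For every integer $m\geq0$, $g_0\in Z^m$ implies $g\in C([0,\infty);Z^m)$.
\item[\textup{(ii)}] Let $-2<\gamma\leq0$. There exist $\varepsilon_1,C>0$ such that each $f_0\geq0$ with $E_0(f_0)\leq\varepsilon_1$ generates a unique global mild solution $f$ of \eqref{eq:shear}. It is nonnegative, it obeys $E_\infty(f)\leq CE_0(f_0)$, and $f_0\mapsto f$ is Lipschitz in these norms.
\end{enumerate}
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{LPZ}, with two minor improvements. The relation $1/p_-+1/p_+=2(3+\gamma)/3$ imposed there is not needed, and the Lipschitz dependence is joint in $(G_0,H_0)$.
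\end{remark}

\subsection{Related works}

\subsubsection{Homoenergetic flows}
The existence theory for homoenergetic solutions goes back to Cercignani \cite{Cer}, and the deformations above belong to the classification of James, Nota and Vel\'azquez \cite{JNV}. To our knowledge, \cite{LPZ} contains the only earlier proof of the two theorems. We take from that paper the fields and norms, the distribution of derivatives between the two exponents, the space $Z$, and the normalized matrix in Lemma~\ref{lem:det}. The use of the negative part in Lemma~\ref{lem:positivity} is also indicated there.

\subsubsection{Dispersion and collision estimates}
Solving near vacuum along characteristics is the method of Illner and Shinbrot \cite{IS}. Lemma~\ref{lem:dispersion} is the dispersion argument of Bardos and Degond \cite{BD}; its vector-field form is discussed by Wong \cite{Wong}. Lebesgue estimates for $Q^+$ were developed by Gustafsson \cite{Gus}, Mouhot and Villani \cite{MV}, and Alonso, Carneiro and Gamba \cite{ACG}. Lemma~\ref{lem:velocity} is of this type, and its change of variables is the one behind the cancellation lemma of \cite{ADVW}.

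\subsubsection{Fisher information}
Proposition~\ref{prop:fisher} is a case of the monotonicity theorem of Imbert, Silvestre and Villani \cite{ISV}, and we follow their plan: pass to two particles, complete a square in the radial derivative, and compare a curvature term with a Hardy-type inequality on the sphere. The passage to two particles and the use of rotation fields come from Guillen and Silvestre \cite{GS}; a vector-field formula for the dissipation also appears in \cite{ISV}. In the proof reviewed in \cite{Imb}, the curvature term is computed with the maps between tangent planes introduced in \cite{Vil}. The Hardy-type inequality is obtained there from spherical harmonics and an inequality for Legendre polynomials, on which see also \cite{CHZ}. We reach the same two inequalities without these tools. For the homoenergetic Landau equation, Caja-Lopez, Gualdani and Nota \cite{CGN} differentiate the Fisher information along smooth solutions, and our computation of the drift term is the same as theirs.

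\subsection{Difficulties and main ideas}
Three simplifications shorten the proof.

\medskip
\noindent$\bullet$ \textit{One collision estimate and one differential equation.}
At a fixed deflection angle, $f\mapsto Q^+(f,g)$ is bounded on $L^1$ and $L^\infty$ in terms of the collision frequency of $g$. Interpolation then yields all the Lebesgue and Lorentz bounds for $Q^+$. After pullback by the linear flow, the background and the perturbation are the two components of a single unknown. Stability is then a special case of Lipschitz dependence.

\medskip
\noindent$\bullet$ \textit{Dissipation from orthogonality and great circles.}
The angular part of the logarithmic gradient can be recorded by a vector orthogonal to the relative velocity. A collision turns the relative velocity, which forces this vector to change and produces dissipation proportional to $\sin^2\theta$. The error caused by the factor $|v-v_*|^\gamma$ is also of size $\sin^2\theta$, because an even function has period $\pi$ on every great circle. The ratio of the two bounds is $\gamma^2/4$.

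\medskip
\noindent$\bullet$ \textit{Approximation of the data alone.}
In \cite{LPZ}, rough data are reached through a regularized kernel, a two-particle semigroup with its own approximation, and a splitting scheme. We instead add a small polynomial tail to smooth data. The solution retains this tail as a lower bound, so its logarithmic gradient grows at most polynomially. All integrals in the Fisher computation then converge absolutely for the original singular kernel.

\subsection{Organization of the paper}
The notation is set up in Section~\ref{sec:spaces}, and the estimates shared by both theorems are in Section~\ref{sec:estimates}. Theorems~\ref{thm:dilatation} and~\ref{thm:shear} are proved in Sections~\ref{sec:dilatation} and~\ref{sec:shear}. Appendix~\ref{sec:appendix} records the standard tools.

\section{The linear flow and function spaces}\label{sec:spaces}

We write $\lesssim$ for an inequality up to a constant, and $\sim$ for a two-sided one. Unless a time interval has been fixed, constants are independent of time. Let
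\[
 \Phi'=-A\Phi,\qquad \Psi'=e^{(1-a)\tau}\Phi,\qquad \Phi(0)=\Psi(0)=I,
\]
and put
\[
 Y=\Phi^T\nabla_\xi+\Psi^T\nabla_x,\qquad
 \cD^{(\alpha,\beta)}=\partial_x^\alpha Y^\beta,\qquad
 \Delta(\tau)=\max\{1,|\det\Psi(\tau)|\}.
\]
The trace of $A$ equals $\tr r$ for dilatation and vanishes for shear. By Liouville's formula, $\det\Phi\sim1$ in both cases.

\begin{definition}
Let $V=L^{p_-}_\xi\cap L^{p_+}_\xi$, with the sum of the two norms. For $h=h(x,\xi)$ and $g=g(\xi)$, set $\norm{h}_{m,p}=\sum_{|I|\leq m}\norm{\cD^Ih}_{L^p_{x,\xi}}$ and
\[
 E_\tau(h)=\norm{h}_{m_-,p_-}+\norm{h}_{m_+,p_+},\qquad
 \cH_\tau(g)=\sum_{|\beta|\leq m_-}\norm{Y^\beta g}_V ,
\]
the fields being taken at time $\tau$. Let $E_\infty(H)=\sup_\tau E_\tau(H(\tau))$, and likewise for $\cH_\infty$.
\end{definition}

These are the energies of \cite{LPZ}, up to a factor $2$ when $\gamma=0$. Let $\cX=\cX_H\oplus\cX_E$ be the space of sums $g(\xi)+h(x,\xi)$; the decomposition is unique. Define the pullback
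\[
 (\Pi_\tau F)(y,\eta)=\det\Phi(\tau)\,F\big(y+\Psi(\tau)\eta,\Phi(\tau)\eta\big).
\]
It preserves both summands of $\cX$, as well as the mass of a homogeneous function. Since $\nabla_y\Pi_\tau=\Pi_\tau\nabla_x$ and $\nabla_\eta\Pi_\tau=\Pi_\tau Y$,
\begin{equation}\label{eq:equivalence}
 \norm{\Pi_\tau(g+h)}_{\cX}\sim\cH_\tau(g)+E_\tau(h).
\end{equation}
By density of test functions, $\Pi_\tau$ and $\Pi_\tau^{-1}$ are strongly continuous in $\tau$ on $\cX_H$, $\cX_E$, $Z$ and the other solution spaces below.

The chain rule shows that $\partial_\tau(\Pi_\tau F)$ is the pullback of the left side of \eqref{eq:scaled}. For $u(\tau)=\Pi_\tau F(\tau)$, Duhamel's formula therefore reads
\begin{equation}\label{eq:ode}
 u(\tau)=u(0)+\int_0^\tau\mathcal B_s(u(s),u(s))\,ds,\qquad
 \mathcal B_s(u,\tilde u)=k(s)\,\Pi_sQ(\Pi_s^{-1}u,\Pi_s^{-1}\tilde u).
\end{equation}
We call $F$ a \emph{mild solution} in one of these spaces if $u$ is locally bounded there and satisfies \eqref{eq:ode}. Such a solution is continuous in time.

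It is convenient to sort collisions by their deflection angle. With $\sigma=e-2(e\cdot\omega)\omega$,
\[
 v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
 v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The angle $\theta\in[0,\pi]$ between $e$ and $\sigma$ satisfies $|e\cdot\omega|=\sin\frac\theta2$. Let $\Av$ denote the mean over the circle $\{\sigma\in\Sp:e\cdot\sigma=\cos\theta\}$. Then $Q=\int_0^\pi Q_\theta\,d\mu(\theta)$, where
\[
 Q_\theta(f,g)(v)=\int_{\R^3}|v-v_*|^\gamma\,\Av\{f(v')g(v_*')-f(v)g(v_*)\}\,dv_*
\]
and, by \eqref{eq:cutoff},
\begin{equation}\label{eq:mu}
 d\mu=\pi\big[B_0(\sin\tfrac\theta2)+B_0(-\sin\tfrac\theta2)\big]\cos\tfrac\theta2\,d\theta
 \lesssim\sin\tfrac\theta2\cos\tfrac\theta2\,d\theta .
\end{equation}
Put $c(\phi)=(\cos\phi,\sin\phi,0)$, and let $O$ be uniformly distributed in $SO(3)$. If $e$ is uniform on $\Sp$ and $\sigma$ is uniform on its circle, then for every $\phi$
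\begin{equation}\label{eq:law}
 (e,\sigma)\quad\text{has the same law as}\quad\big(Oc(\phi),Oc(\phi+\theta)\big).
\end{equation}
A rotation interchanges $c(\phi)$ and $c(\phi+\theta)$, so this law is symmetric. Hence $(v,v_*)$ and $(v',v_*')$ may be interchanged under $\iint\Av(\cdot)\,dv\,dv_*$. We call this the \emph{exchange symmetry}.

\section{Dispersive and bilinear estimates}\label{sec:estimates}

This section bounds the bilinear map in \eqref{eq:ode} and shows that mild solutions keep their sign. We begin with dispersion.

\begin{lemma}\label{lem:dispersion}
For $1\leq p<\infty$, one has $\norm{h}_{L^\infty_xL^p_\xi}\lesssim\Delta(\tau)^{-1/p}\norm{h}_{3,p}$.
\end{lemma}

\begin{proof}
With $u=\Pi_\tau h$, we have $\int|h(x,\xi)|^p\,d\xi\sim\int|u(x-\Psi\eta,\eta)|^p\,d\eta$. The last integral is bounded by each of
\[
 \int\sup_y|u(y,\eta)|^p\,d\eta
 \qquad\text{and}\qquad
 |\det\Psi|^{-1}\int\sup_\eta|u(y,\eta)|^p\,dy,
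\]
the second by substituting $y=x-\Psi\eta$ when $\Psi$ is invertible. Now apply $W^{3,p}(\R^3)\subset L^\infty$ in the variable of the supremum.
\end{proof}

The velocity estimates are expressed through $N(g)=\norm{\,|\cdot|^\gamma*|g|\,}_{L^\infty}$.

\begin{lemma}\label{lem:velocity}
Let $-2\leq\gamma\leq0$.
\begin{enumerate}
\item[\textup{(a)}] For $1\leq p<3$,
\[
 \norm{Q^+(f,g)}_{L^p}+\norm{Q^+(g,f)}_{L^p}+\norm{Q^-(f,g)}_{L^p}\lesssim\norm{f}_{L^p}N(g).
\]
If $f\in L^1$ and $N(g)<\infty$, then $\int Q(f,g)\,dv=0$.
\item[\textup{(b)}] One has $N(g)\lesssim\norm{g}_Z$ and $\norm{Q^\pm(f,g)}_Z\lesssim\norm{f}_Z\norm{g}_Z$.
\item[\textup{(c)}] If $\gamma>-2$, then $N(g)\lesssim\norm{g}_V$ and, for $\cY=L^{p_-}$ or $\cY=V$,
\[
 \norm{Q(f,g)}_{\cY}+\norm{Q(g,f)}_{\cY}\lesssim\norm{f}_{\cY}\norm{g}_V .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_\theta^+$ be the gain part of $Q_\theta$. The exchange symmetry gives
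\[
 \norm{Q^+_\theta(f,g)}_{L^1}\leq\norm{f}_{L^1}N(g),\qquad \int Q_\theta(f,g)\,dv=0 .
\]
Write $v-v_*=se$. Then $v_*'=v-s\cos(\theta/2)\,n$, where $n=(e+\sigma)/|e+\sigma|$ is uniform on $\Sp$ by \eqref{eq:law}. Rescaling $s$, we find
\[
 \int|v-v_*|^\gamma\,\Av|g(v_*')|\,dv_*
 =(\cos\tfrac\theta2)^{-3-\gamma}\,(|\cdot|^\gamma*|g|)(v).
\]
Thus $\norm{Q^+_\theta(f,g)}_{L^\infty}\leq(\cos\frac\theta2)^{-3}\norm{f}_{L^\infty}N(g)$. Interpolation in $f$ yields
\begin{equation}\label{eq:angle}
 \norm{Q^+_\theta(f,g)}_{L^p}\lesssim(\cos\tfrac\theta2)^{-3/p'}\norm{f}_{L^p}N(g),
\end{equation}
where $p'$ is the conjugate exponent. For $p=3$ the same bound holds in $L^{3,1}$. Replacing $\sigma$ by $-\sigma$ also shows that $Q^+_\theta(g,f)=Q^+_{\pi-\theta}(f,g)$.

(a) Since $3/p'<2$, both $(\cos\frac\theta2)^{-3/p'}$ and $(\sin\frac\theta2)^{-3/p'}$ are $\mu$-integrable by \eqref{eq:mu}. This gives the two gain estimates. For the loss term, $|Q^-(f,g)|\lesssim|f|N(g)$ pointwise.

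(b) The bound on $N$ follows from $|v|^\gamma\leq1+|v|^{-2}$ and \eqref{eq:lorentz}. With (a), this settles the loss term and the $L^1$ norm. For the $L^{3,1}$ norm of the gain term, apply \eqref{eq:angle} to $Q^+_\theta(f,g)$ if $\theta\leq\pi/2$, and to $Q^+_{\pi-\theta}(g,f)$ otherwise.

(c) Let $K_1$ and $K_2$ be the restrictions of $|v|^\gamma$ to $|v|\leq1$ and $|v|>1$. By \eqref{eq:exponents}, $K_1\in L^{p_+'}$ and $K_2\in L^{p_-'}$, so $N(g)\lesssim\norm{g}_V$. Part (a) now covers everything except the $L^{p_-}$ norm of $Q^-(g,f)$. With $1/q=1/p_--1/p_+$, the inequalities of H\"older and Young give
\[
 \norm{Q^-(g,f)}_{L^{p_-}}
 \lesssim\norm{g}_{L^{p_+}}\norm{K_1*f}_{L^q}+\norm{g}_{L^{p_-}}\norm{K_2*f}_{L^\infty}
 \lesssim\norm{g}_V\norm{f}_{L^{p_-}}.\qedhere
\]
\end{proof}

The energy estimates follow by placing one factor in $L^\infty_xV$.

\begin{lemma}\label{lem:bilinear}
Let $-2<\gamma\leq0$. For $h,\tilde h\in\cX_E$ and $g,\tilde g\in\cX_H$,
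\begin{align*}
 E_\tau(Q(h,\tilde h))&\lesssim\Delta(\tau)^{-1/p_+}E_\tau(h)E_\tau(\tilde h),\\
 E_\tau(Q(h,g))+E_\tau(Q(g,h))&\lesssim E_\tau(h)\cH_\tau(g),\\
 \cH_\tau(Q(g,\tilde g))&\lesssim\cH_\tau(g)\cH_\tau(\tilde g).
\end{align*}
\end{lemma}

\begin{proof}
Put $\cY_-=L^{p_-}_{x,\xi}$ and $\cY_+=L^{p_+}_xV$. Then
\begin{equation}\label{eq:mixed}
 E_\tau(h)\sim\sum_\pm\sum_{|I|\leq m_\pm}\norm{\cD^Ih}_{\cY_\pm}.
\end{equation}
This is trivial for $\gamma=0$. For $\gamma<0$ it holds because $m_++3=m_-$ and, by Lemma~\ref{lem:dispersion},
\[
 \norm{h}_{L^{p_+}_xL^{p_-}_\xi}\leq\norm{h}_{L^{p_-}_{x,\xi}}+\norm{h}_{L^\infty_xL^{p_-}_\xi}\lesssim\norm{h}_{3,p_-}.
\]
Lemma~\ref{lem:velocity}(c), applied at each $x$, gives
\begin{equation}\label{eq:low-high}
 \norm{Q(f_1,f_2)}_{\cY_\pm}+\norm{Q(f_2,f_1)}_{\cY_\pm}
 \lesssim\norm{f_1}_{L^\infty_xV}\norm{f_2}_{\cY_\pm}.
\end{equation}
The operator $Q$ commutes with translations, and $\cD^I$ has constant coefficients in $(x,\xi)$. Hence Leibniz' rule holds for $\cD^IQ$, first on test functions and then by density.

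In each term of $\cD^IQ(h,\tilde h)$, one factor carries at most $\lfloor m_-/2\rfloor=m_+-3$ derivatives. Take it as $f_1$ in \eqref{eq:low-high}. By Lemma~\ref{lem:dispersion}, its $L^\infty_xV$ norm is bounded by $\Delta^{-1/p_+}$ times the corresponding energy. The other factor is controlled by \eqref{eq:mixed}. For the mixed terms, take as $f_1$ the derivative of $g$, whose $L^\infty_xV$ norm is at most $\cH_\tau(g)$. The last estimate is Leibniz' rule and Lemma~\ref{lem:velocity}(c) with $\cY=V$.
\end{proof}

The next lemma gives positivity in all cases, together with the lower bound needed in Section~\ref{sec:shear}.

\begin{lemma}\label{lem:positivity}
Let $F$ be a mild solution on a bounded interval $[0,T]$, with $F(0)\geq0$. Assume that $F$ is a homogeneous solution in $\cX_H$ or $Z$, or that $F=G+H$ is a solution in $\cX$ with $G\geq0$. Then there is $c_0>0$ such that $\Pi_\tau F(\tau)\geq c_0\Pi_0F(0)$ on $[0,T]$.
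\end{lemma}

\begin{proof}
Let $p=1$ for solutions in $Z$, and $p=p_-$ otherwise. The negative part $F_-$ is bounded in $L^p_\xi$ in the homogeneous case. In the other case it is bounded in $L^p_{x,\xi}$, because $F_-\leq|H|$. Moreover, $N(F(\tau,x,\cdot))$ is bounded by Lemmas~\ref{lem:dispersion} and~\ref{lem:velocity}. Hence, for almost every $(y,\eta)$, equation \eqref{eq:ode} is a scalar equation $u'+\nu u=k\Pi_\tau Q^+(F,F)$ with $\nu$ uniformly bounded. Its solution is
\begin{equation}\label{eq:gain-loss}
 u(\tau)=e^{-\int_0^\tau\nu}u(0)+\int_0^\tau e^{-\int_s^\tau\nu}\,k(s)\,\Pi_sQ^+(F,F)(s)\,ds .
\end{equation}
Since $Q^+(F,F)\geq-Q^+(F_-,|F|)-Q^+(|F|,F_-)$, Lemma~\ref{lem:velocity}(a) implies
\[
 \norm{F_-(\tau)}_{L^p}\leq C\int_0^\tau\norm{F_-(s)}_{L^p}\,ds .
\]
Gronwall's inequality gives $F_-=0$. The integral in \eqref{eq:gain-loss} is then nonnegative, and the claim follows.
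\end{proof}

\section{Dilatation: proof of Theorem~\ref{thm:dilatation}}\label{sec:dilatation}

We first identify the rate of dispersion. Both matrices $P$ are projections, of rank $3a$, so the two regimes can be treated at once.

\begin{lemma}\label{lem:det}
Under \eqref{eq:coefficients}, $\Delta(\tau)\gtrsim e^{3(1-a)\tau}(1+\tau)^{3a}=d(\tau)$.
\end{lemma}

\begin{proof}
Since $\Psi''=(I-P-r)\Psi'$, the matrix $J=\Psi(\Psi')^{-1}$ solves $J'=I-J(I-P)+Jr$ with $J(0)=I$. For $r=0$ the solution is $I+\tau P$. Variation of constants gives
\[
 J(\tau)=I+\tau P+\int_0^\tau J(s)r(s)\big[P+e^{s-\tau}(I-P)\big]\,ds ,
\]
so $\norm{J(\tau)}\lesssim1+\tau$ by Gronwall's inequality. Consequently
\[
 J(\tau)(I+\tau P)^{-1}-I=\int_0^\tau J(s)r(s)\Big[\frac{P}{1+\tau}+e^{s-\tau}(I-P)\Big]\,ds
 =O\Big(\frac1{1+\tau}\Big).
\]
For large $\tau$, it follows that $\det J\sim\det(I+\tau P)=(1+\tau)^{3a}$. Multiplying by $\det\Psi'\sim e^{3(1-a)\tau}$ proves the claim for such $\tau$. On bounded intervals, use $\Delta\geq1$.
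\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilatation}]
By \eqref{eq:equivalence} and Lemma~\ref{lem:bilinear}, the map $\mathcal B_\tau$ has norm at most $Ck(\tau)$ on $\cX$. It is strongly continuous in $\tau$, since $\Pi_\tau^{\pm1}$ are. The hypotheses on $\gamma$ give $a(3+\gamma)>1$, so $k\in L^1(0,\infty)$.

Lemma~\ref{lem:ode} now provides a unique global solution $F=G+H$ for every sufficiently small datum in $\cX$. It also shows that two such solutions satisfy
\begin{equation}\label{eq:lipschitz}
 \cH_\infty(G-\tilde G)+E_\infty(H-\tilde H)\lesssim\cH_0(G_0-\tilde G_0)+E_0(H_0-\tilde H_0).
\end{equation}
The $\cX_H$ component of $Q(F,F)$ is $Q(G,G)$. Therefore $G$ is itself the solution with datum $G_0$. Applying \eqref{eq:lipschitz} to the solutions $G$ and $0$, and then to $F$ and $G$, gives \eqref{eq:bounds}. Lemmas~\ref{lem:dispersion} and~\ref{lem:det} turn this into \eqref{eq:decay}. Lemma~\ref{lem:positivity} yields first $G\geq0$ and then $F\geq0$.

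Finally, let $G_0\in L^1$. By Lemma~\ref{lem:velocity}(a), the linear operators $\mathcal B_\tau(\,\cdot\,,\Pi_\tau G(\tau))$ are bounded and strongly continuous on both $L^{p_-}_\xi$ and $L^{p_-}_\xi\cap L^1_\xi$. The linear problem $u'=\mathcal B_\tau(u,\Pi_\tau G)$, $u(0)=G_0$, is thus uniquely solvable in each of these spaces. Its solution in the larger one is $\Pi_\tau G$, which must therefore also solve it in $L^1$. Since $\int Q(G,G)\,d\xi=0$, the mass is constant.
\end{proof}

\section{Simple shear: proof of Theorem~\ref{thm:shear}}\label{sec:shear}

We first show that collisions do not increase the Fisher information. We then prove part (i), and finish with the small-data statement (ii).

\subsection{Dissipation of the Fisher information}
The following is the Hardy-type inequality of \cite{ISV}, at a fixed angle.

\begin{lemma}\label{lem:circle}
If $W\in C^1(\Sp)$ is even, then
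\[
 \int_{\Sp}\Av\big(W(\sigma)-W(e)\big)^2\,de\leq\frac{\sin^2\theta}2\int_{\Sp}|\nabla_{\Sp}W|^2\,de .
\]
\end{lemma}

\begin{proof}
For $O\in SO(3)$, the function $W_O(\phi)=W(Oc(\phi))$ has period $\pi$, so only the modes $e^{2ij\phi}$, $j\in\mathbb Z$, occur in its Fourier series. As $|e^{2ij\theta}-1|=2|\sin j\theta|\leq|2j|\sin\theta$, Parseval's identity gives
\[
 \int_0^\pi|W_O(\phi+\theta)-W_O(\phi)|^2\,d\phi\leq\sin^2\theta\int_0^\pi|\partial_\phi W_O|^2\,d\phi .
\]
Average over $O$ and use \eqref{eq:law} on the left. On the right, $\partial_\phi W_O$ is the derivative of $W$ at a uniform point in a uniform unit tangent direction. Its mean square is half that of $\nabla_{\Sp}W$.
\end{proof}

From now on, $\jb v=(1+|v|^2)^{1/2}$.

\begin{proposition}\label{prop:fisher}
Let $-2\leq\gamma\leq0$, and suppose that $g\in C^1(\R^3)$ satisfies
\begin{equation}\label{eq:tails}
 g\gtrsim\jb v^{-20},\qquad g+|\nabla g|\lesssim\jb v^{-16}.
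\end{equation}
Then, with $\psi=\nabla\log g$,
\[
 \mathcal J(g):=\int_{\R^3}\big(2\psi\cdot\nabla Q(g,g)-|\psi|^2Q(g,g)\big)\,dv\leq0 .
\]
\end{proposition}

\begin{proof}
The bounds below are uniform in $\theta$, and $\mu$ is finite. It therefore suffices to treat the quantity $\mathcal J_\theta$ in which $Q_\theta$ replaces $Q$.

\medskip
\noindent\textbf{Step 1: Passage to two particles.}
Introduce the orthogonal coordinates $z=(v+v_*)/\sqrt2$ and $q=(v-v_*)/\sqrt2=\rho e$ on $\R^6$. A prime on a function of $(z,q)$ denotes its value at $(z,\rho\sigma)$. Set
\[
 U=g(v)g(v_*),\qquad W=\sqrt U,\qquad \kappa=(\sqrt2\rho)^\gamma,\qquad
 \mathcal LU=\kappa\,\Av(U'-U).
\]
Then $Q_\theta(g,g)=\int\mathcal LU\,dv_*$, and both $U$ and $\mathcal LU$ are even in $q$. In place of the gradient we use the seven derivatives
\[
 \sD=\big(\nabla_z,\ \partial_\rho,\ \rho^{-1}q\times\nabla_q\big),\qquad
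 \Xi=\sD\log U=(\Xi_z,\Xi_\rho,\Omega).
\]
They satisfy $\sD U_1\cdot\sD U_2=\nabla U_1\cdot\nabla U_2$ for any functions $U_1,U_2$.

The map $U\mapsto\Av U'$ preserves $C^1$ regularity on $\{\rho>0\}$, as one sees by parametrizing the circle with a local smooth frame. It commutes with translations of $z$, with dilations and rotations of $q$, and with multiplication by functions of $\rho$. Hence it commutes with every component of $\sD$, and
\begin{equation}\label{eq:commute}
 \sD\mathcal LU=\kappa\,\Av(U'\Xi'-U\Xi)+\frac{\gamma\kappa}\rho\,\Av(U'-U)\,(0,1,0).
\end{equation}

The weight $w=1+|z|^2+\rho^2$ is constant when $z$ and $\rho$ are fixed. From \eqref{eq:tails}, and integration along a great circle for the last two bounds,
\[
 U+|\nabla U|\lesssim w^{-8},\qquad |\Xi|\lesssim w^2,\qquad
 |U'-U|\lesssim\rho w^{-8},\qquad |W'-W|\lesssim\rho w^{-2}.
\]
Thus $\mathcal LU$, $\sD\mathcal LU$ and all integrands below are $O(\rho^\gamma w^{-4})$, which is integrable on $\R^6$. In particular $\mathcal LU\in W^{1,1}(\R^6)$, because almost every line in a coordinate direction misses $\{\rho=0\}$. It follows that $\nabla Q_\theta(g,g)=\int\nabla_v\mathcal LU\,dv_*$. Since $\nabla\log U=(\psi(v),\psi(v_*))$, symmetry in $v$ and $v_*$ gives
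\begin{equation}\label{eq:lift}
 2\mathcal J_\theta=\int_{\R^6}\big(2\,\Xi\cdot\sD\mathcal LU-|\Xi|^2\mathcal LU\big).
\end{equation}

\medskip
\noindent\textbf{Step 2: Completing the square.}
Inserting \eqref{eq:commute} into \eqref{eq:lift}, we get
\[
 2\mathcal J_\theta=\int\kappa\,\Av\Big[U'\big(2\,\Xi\cdot\Xi'-|\Xi|^2\big)-U|\Xi|^2
 +\frac{2\gamma}\rho\,\Xi_\rho(U'-U)\Big].
\]
By the exchange symmetry, the first two terms may be replaced by $-U|\Xi'-\Xi|^2$. For the same reason, $2\,\Xi_\rho(U'-U)$ may be replaced by $-(\Xi_\rho'-\Xi_\rho)(W'-W)(W'+W)$, and then $W'+W$ by $2W$. Therefore
\begin{equation}\label{eq:square}
 \begin{aligned}
 2\mathcal J_\theta
 &=-\int\kappa\,\Av\Big[W^2|\Xi'-\Xi|^2+\frac{2\gamma}\rho\,W(\Xi_\rho'-\Xi_\rho)(W'-W)\Big]\\
 &\leq\int\kappa\,\Av\Big[\frac{\gamma^2}{\rho^2}(W'-W)^2-U|\Omega'-\Omega|^2\Big].
 \end{aligned}
\end{equation}
In the last line we dropped the $z$ components and completed the square in the radial one.

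\medskip
\noindent\textbf{Step 3: The angular terms.}
The vector $\Omega=e\times\nabla_q\log U$ is orthogonal to $e$, and $\Omega'$ is orthogonal to $\sigma$. Hence $|\Omega'-\Omega|\geq|\Omega\cdot\sigma|$, and
\[
 \Av|\Omega'-\Omega|^2\geq\Av(\Omega\cdot\sigma)^2=\frac{\sin^2\theta}2|\Omega|^2 .
\]
For fixed $z$ and $\rho$, the function $e\mapsto W(z,\rho e)$ is even, and $|\nabla_{\Sp}W|^2=\frac14\rho^2U|\Omega|^2$. We apply Lemma~\ref{lem:circle} to the first term on the last line of \eqref{eq:square} and conclude that
\[
 2\mathcal J_\theta\leq\frac{\sin^2\theta}2\Big(\frac{\gamma^2}4-1\Big)\int\kappa\,U|\Omega|^2\leq0 .\qedhere
\]
\end{proof}

\subsection{Large homogeneous data}
For homogeneous functions under shear, the pullback is the group $(\Pi_tg)(v)=g(v_1-tv_2,v_2,v_3)$, which acts isometrically on $Z$.

\begin{proof}[Proof of Theorem~\ref{thm:shear}\textup{(i)}]
\textit{Step 1: Local solutions and persistence of regularity.}
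By Lemmas~\ref{lem:velocity}(b) and~\ref{lem:ode}, each $0\leq g_0\in Z$ generates a unique maximal solution $g\in C([0,T_*);Z)$. It is nonnegative by Lemma~\ref{lem:positivity}, and its mass is constant by Lemma~\ref{lem:velocity}(a).

For integers $m,\ell\geq0$, let $Z^m_\ell$ have the norm $\sum_{|\beta|\leq m}\norm{\jb v^\ell\partial^\beta g}_Z$, and put $Z^{-1}_\ell=Z$. The group $\Pi_t$ is strongly continuous on each of these spaces. Conservation of energy gives $\jb v^\ell\lesssim\jb{v'}^\ell+\jb{v_*'}^\ell$. Together with Leibniz' rule and Lemma~\ref{lem:velocity}(b), this yields
\[
 \norm{Q(f,h)}_{Z^m_\ell}\lesssim\norm{f}_{Z^m_\ell}\norm{h}_{Z^{m-1}_\ell}+\norm{f}_{Z^{m-1}_\ell}\norm{h}_{Z^m_\ell},
 \qquad m\geq0 .
\]
So Lemma~\ref{lem:ode} applies in $Z^m_\ell$. By Gronwall's inequality, the $Z^m_\ell$ norm cannot blow up in finite time while the $Z^{m-1}_\ell$ norm stays bounded. Induction on $m$ proves that
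\begin{equation}\label{eq:persistence}
 g_0\in Z^m_\ell\quad\Longrightarrow\quad g\in C([0,T_*);Z^m_\ell).
\end{equation}

\medskip
\textit{Step 2: Smooth data with a polynomial tail.}
Let $g_0=\varphi^2+\varepsilon\jb v^{-20}$, with $\varphi\in C_c^\infty$ and $\varepsilon>0$. Then $g_0\in Z^m_{16}$ for every $m$. Fix $T<T_*$. By \eqref{eq:persistence} and $W^{3,1}\subset L^\infty$, the solution and all its velocity derivatives are continuous and $O(\jb v^{-16})$ on $[0,T]$, and so are those of $Q(g,g)$. By the equation, $\partial_tg$ and $\nabla\partial_tg$ are continuous and $O(\jb v^{-15})$. Lemma~\ref{lem:positivity} gives $g\gtrsim\jb v^{-20}$ on $[0,T]$. Thus \eqref{eq:tails} holds, and
\[
 \partial_t(g|\psi|^2)=2\psi\cdot\nabla\partial_tg-|\psi|^2\partial_tg=O(\jb v^{-7}).
\]
We may therefore differentiate $\cI(g)=\int g|\psi|^2\,dv$ under the integral sign. The drift $v_2\partial_{v_1}g$ contributes $v_2\partial_{v_1}(g|\psi|^2)+2g\psi_1\psi_2$ to the integrand, and the first of these terms has integral zero. By Proposition~\ref{prop:fisher},
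\[
 \frac d{dt}\cI(g)=2\int g\psi_1\psi_2\,dv+\mathcal J(g)\leq\cI(g).
\]
This proves \eqref{eq:fisher-bound} on $[0,T_*)$. Applying \eqref{eq:lorentz} to $\sqrt g\cdot\sqrt g$, we obtain
\begin{equation}\label{eq:Z-bound}
 \norm{g(t)}_Z\leq C\big(\norm{g_0}_{L^1}+e^t\cI(g_0)\big)
\end{equation}
with an absolute constant $C$. Hence $T_*=\infty$.

\medskip
\textit{Step 3: General data.}
Choose $\varphi_n\in C_c^\infty$ converging to $\sqrt{g_0}$ in $H^1$. Let $g^n$ be the global solution starting from $g_0^n=\varphi_n^2+n^{-1}\jb v^{-20}$. By \eqref{eq:lorentz}, $g_0^n\to g_0$ in $Z$. The pointwise inequality $|\nabla\sqrt{\varphi^2+\chi^2}|^2\leq|\nabla\varphi|^2+|\nabla\chi|^2$ shows that $\limsup\cI(g^n_0)\leq\cI(g_0)$.

For every $T$, the sequence $g^n$ is bounded in $C([0,T];Z)$ by \eqref{eq:Z-bound}, and hence Cauchy by \eqref{eq:gronwall}. Its limit $g$ is a global mild solution starting from $g_0$. Since $\norm{\sqrt{g^n}-\sqrt g}_{L^2}^2\leq\norm{g^n-g}_{L^1}$, lower semicontinuity of the Dirichlet integral gives
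\[
 \cI(g(t))\leq\liminf_{n\to\infty}\cI(g^n(t))\leq e^t\cI(g_0).
\]
Uniqueness, positivity and conservation of mass were obtained in Step 1. Propagation of $Z^m$ regularity is \eqref{eq:persistence} with $\ell=0$.
\end{proof}

\subsection{Small inhomogeneous data}
Here the integrable factor in time comes from dispersion.

\begin{proof}[Proof of Theorem~\ref{thm:shear}\textup{(ii)}]
Since $A^2=0$, we have $\Phi=I-tA$ and $\Psi=(1+t)I-\frac12t^2A$. Thus $\Delta(t)=(1+t)^3$. By \eqref{eq:equivalence} and Lemma~\ref{lem:bilinear}, the norm of $\mathcal B_t$ on $\cX_E$ is at most $C(1+t)^{-3/p_+}$, which is integrable because $p_+<3$. Lemma~\ref{lem:ode} gives global existence for small data, uniqueness, the bound on $E_\infty(f)$ and Lipschitz dependence. Nonnegativity is Lemma~\ref{lem:positivity} with $G=0$.
\end{proof}

\appendix
\section{Auxiliary results}\label{sec:appendix}

Three classical facts about functions on $\R^3$ were used.
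\begin{enumerate}
\item $W^{3,p}\subset L^\infty$ for $1\leq p<\infty$; see \cite{AF}.
\item A linear operator with norm $M_1$ on $L^1$ and $M_\infty$ on $L^\infty$ has norm at most $C_pM_1^{1/p}M_\infty^{1/p'}$ on $L^p$ and on $L^{p,1}$, for $1<p<\infty$; see \cite{BL}.
\item Multiplication is bounded from $L^{3/2,\infty}\times L^{3,1}$ to $L^1$ and from $L^{6,2}\times L^{6,2}$ to $L^{3,1}$ \cite{ON}, and $H^1\subset L^{6,2}$ \cite{Pee}. In particular,
\begin{equation}\label{eq:lorentz}
 \norm{\,|\cdot|^{-2}*|g|\,}_{L^\infty}\lesssim\norm{g}_{L^{3,1}},\qquad
 \norm{\varphi\chi}_Z\lesssim\norm{\varphi}_{H^1}\norm{\chi}_{H^1}.
\end{equation}
\end{enumerate}
We also used Picard's theorem in the following form.

\begin{lemma}\label{lem:ode}
Let $\mathcal B_\tau$ be a strongly continuous family of bilinear maps on a Banach space, with $\norm{\mathcal B_\tau}\leq b(\tau)$ for a continuous function $b$. Consider the equation $u(\tau)=u_0+\int_0^\tau\mathcal B_s(u,u)\,ds$. Any two locally bounded solutions satisfy
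\begin{equation}\label{eq:gronwall}
 \norm{u(\tau)-\tilde u(\tau)}\leq\norm{u_0-\tilde u_0}\exp\int_0^\tau b\,\big(\norm u+\norm{\tilde u}\big)\,ds .
\end{equation}
If $T\leq\infty$ and $8\norm{u_0}\int_0^Tb\leq1$, there is a solution on $[0,T)$ with $\norm{u(\tau)}\leq2\norm{u_0}$. Every $u_0$ has a unique maximal solution, which is unbounded if its lifespan is finite.
\end{lemma}

\begin{proof}
Estimate \eqref{eq:gronwall} is Gronwall's inequality. Under the smallness condition, the right side of the equation preserves the ball of radius $2\norm{u_0}$ in the bounded continuous functions on $[0,T)$, and has Lipschitz constant at most $1/2$ there. This gives existence. A solution that stays bounded up to a finite time can be restarted near that time with a uniform lifespan, so it is not maximal.
\end{proof}

\end{document}
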